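\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym,theorem}

\title{A short construction of conformal metrics on $\R{2m}$ with constant $Q$-curvature and large volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{trm}{Theorem}
\newtheorem{lemma}[trm]{Lemma}

\newcommand{\R}[1]{\mathbb{R}^{#1}}
\newcommand{\ve}{\varepsilon}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\maketitle

\begin{abstract}
Martinazzi proved that every sufficiently large number is the volume of a conformal metric on $\R{6}$ with $Q$-curvature $5!$. We give a short, self-contained proof. In the variable $t=|x|^2/4$ the radial equation can be integrated to a first-order equation with a monotone integral term, and a three-line estimate then shows that the volume is unbounded. At no extra cost we recover the extension by Huang and Ye to all positive volumes on $\R{2m}$, $m\ge 2$, with positive $Q$-curvature for $m$ odd and negative $Q$-curvature for $m$ even.
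\end{abstract}

\textsc{Keywords:} $Q$-curvature, Liouville equation, shooting method, conformal geometry.

\section{Introduction and statement of the main theorems}

A conformal metric $g_u=e^{2u}|dx|^2$ on $\R{2m}$ has the same $Q$-curvature as the round sphere $S^{2m}$ when
\begin{equation}\label{eq}
(-\Delta)^m u=(2m-1)!\,e^{2mu}\quad\text{in }\R{2m}.
\end{equation}
We are interested in the finite values that can be taken by its volume
\begin{equation}\label{vol}
V=\int_{\R{2m}}e^{2mu}dx.
\end{equation}
The \emph{spherical} solutions $u(x)=\log\frac{2\lambda}{1+\lambda^2|x-x_0|^2}$ have $V=\vol(S^{2m})$, and for $m=1$ there are no others of finite volume \cite{CL}. For $m\ge2$ all smaller volumes occur \cite{CC}. Whether larger ones do depends on the dimension.

\vspace{4mm}
\noindent{\bf Theorem A (C-S. Lin \cite{Lin} 1998)}. {\it If $m=2$, every finite-volume solution of \eqref{eq} has $V\le\vol(S^4)$.}

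\vspace{4mm}
\noindent{\bf Theorem B (L. Martinazzi \cite{Mar} 2013)}. {\it If $m=3$, Problem \eqref{eq}-\eqref{vol} is solvable for all $V\ge V^*$, for some $V^*>0$.}

\vspace{4mm}
\noindent{\bf Theorem C (X. Huang and D. Ye \cite{HY} 2015, A. Hyder \cite{Hyd} 2017)}. {\it If $m\ge3$, Problem \eqref{eq}-\eqref{vol} is solvable for all $V>0$.}
\vspace{4mm}

In Theorem C the case of odd $m$ is due to Huang and Ye. Hyder's proof covers all dimensions $n\ge5$, and relies on a fixed point theorem, blow-up analysis and the classification of entire solutions. The proofs in \cite{Mar} and \cite{HY} use radial shooting. Most of their length goes into showing that the solution follows a polyharmonic polynomial until it becomes positive, which requires upper and lower estimates for all the functions $\Delta^ju$ on both sides of the zero of that polynomial.

The aim of this note is to prove Theorem B without any such analysis, and without using any of the results above. We obtain it in the stronger form found by Huang and Ye.

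\begin{trm}\label{main}
For every $m\ge2$ and $V>0$ there is a smooth, radial, non-spherical solution of
\begin{equation}\label{eqm}
\Delta^m u=-(2m-1)!\,e^{2mu}\quad\text{in }\R{2m},\qquad \int_{\R{2m}}e^{2mu}dx=V.
\end{equation}
In particular, for every $V>0$ there is a conformal metric $g_u$ on $\R{6}$ with $Q_{g_u}\equiv5!$ and $\vol(g_u)=V$, so Theorem B holds with any $V^*>0$.
\end{trm}

The equation in \eqref{eqm} is \eqref{eq} when $m$ is odd, and means $Q_{g_u}\equiv-(2m-1)!$ when $m$ is even. Hence Theorem \ref{main} also contains Theorems 3 and 4 of \cite{Mar}.

We shall replace \eqref{eqm} by an equation of first order. For a continuous function $f$ on $[0,\infty)$ set
\begin{equation}\label{K}
Kf(t):=\int_0^t\Big(1-\frac st\Big)^{2m-2}e^{f(s)}ds=t\int_0^1(1-\sigma)^{2m-2}e^{f(t\sigma)}d\sigma,
\end{equation}
and given $b\in\R{}$ consider
\begin{equation}\label{ode}
f'(t)=t^{m-2}\big(b-Kf(t)\big),\qquad f(0)=0.
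\end{equation}

\begin{trm}\label{shoot}
Let $m\ge2$. Problem \eqref{ode} has solutions $f_b\in C^\infty([0,\infty))$, $b\in\R{}$, for which
$$W(b):=\int_0^\infty t^{m-1}e^{f_b(t)}dt$$
is finite and continuous on $\R{}$, and
\begin{equation}\label{limits}
\lim_{b\to-\infty}W(b)=0,\qquad W(b)\ge\log b-1\quad\text{for }b>1.
\end{equation}
\end{trm}

Up to constants, $f_b(|x|^2/4)$ solves the equation in \eqref{eqm} and $W(b)$ is its volume, so Theorem \ref{main} will follow from the intermediate value theorem. The reason why $W(b)$ is large is the following. The function $f_b$ has to start decreasing at some point, and this forces $\int_0^\infty e^{f_b}dt>b$. The trivial bound $f_b'\le bt^{m-2}$ shows that almost none of this integral comes from the region $t^{m-1}\le\frac{\log b}{b}$. Outside that region the weight $t^{m-1}$ in $W(b)$ is at least $\frac{\log b}{b}$. We never need to know where $f_b$ peaks or vanishes.

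Several ingredients come from earlier work. The scheme of radial shooting, continuity of the volume and intermediate values is Martinazzi's. Up to scaling, our solutions are those of \cite[Section 4]{Mar} for $b\le0$ and those of \cite[Section 2.2]{HY} for $b>0$. Step 1 below is the counterpart of a lemma in \cite[Section 2.1]{HY}, inspired in turn by Farina and Ferrero \cite{FF}, which says that $\Delta^{m-1}u$ eventually becomes negative. Huang and Ye also turn this fact into a lower bound for the volume, but they do so starting from the first zero of $u$, which they must therefore locate. A splitting into near and far parts similar to that of Step 3 was used by Hyder and Wei \cite[proof of Theorem 1.2]{HW} for $\Delta^3u=-u^{-3}$ in $\R{3}$. Our contribution is to work with \eqref{ode} and to estimate directly from the origin. This removes the intermediate Laplacians and the approximation by a polynomial, and gives the explicit rate in \eqref{limits}.

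\medskip

The proof of Theorem \ref{main} is complete at the end of Section \ref{s3}. In Section \ref{s4} we show that the same idea handles the particular family from which Theorem B was originally deduced \cite[Theorem 2]{Mar}.

\begin{trm}\label{fam}
Let $u_a$ be the smooth radial solution of $\Delta^3u=-e^{6u}$ in $\R{6}$ with $u(0)=0$, $u''(0)=a$ and $u''''(0)=3$. Then $\int_{\R{6}}e^{6u_a}dx$ is finite when $-a$ is large, and tends to $\infty$ as $a\to-\infty$.
\end{trm}

\section{Proof of Theorem \ref{shoot}}

The first expression in \eqref{K} shows that
\begin{equation}\label{mono}
Kf\text{ is nondecreasing},\qquad 0\le Kf\le\int_0^\infty e^{f}dt.
\end{equation}
Existence is obtained by the usual Picard iteration.

\begin{lemma}\label{exist}
For every $b\in\R{}$ there is a solution $f_b\in C^\infty([0,\infty))$ of \eqref{ode}, such that $f_b(t)$ is jointly continuous in $(b,t)$.
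\end{lemma}

\begin{proof}
Set $\varphi_0=0$ and $\varphi_{k+1}(t)=\int_0^t\tau^{m-2}(b-K\varphi_k(\tau))d\tau$. These functions are continuous in $(b,t)$. Fix $N\ge1$ and let $|b|,t\le N$. Since $K\ge0$, all the $\varphi_k$ take values in $(-\infty,N^m]$, where the exponential is Lipschitz. Hence, for a suitable $C=C(m,N)$, we have $|\varphi_1|\le C$ and by induction
$$|\varphi_{k+1}(t)-\varphi_k(t)|\le C\int_0^t|\varphi_k-\varphi_{k-1}|\,ds\le\frac{C^{k+1}t^k}{k!},\qquad k\ge1.$$
So $\varphi_k$ converges, locally uniformly in $(b,t)$, to a solution $f_b$ of \eqref{ode}. If $f_b\in C^j([0,\infty))$, the second expression in \eqref{K} gives $Kf_b\in C^j([0,\infty))$, and then $f_b\in C^{j+1}([0,\infty))$ by \eqref{ode}. Thus $f_b$ is smooth.
\end{proof}

\noindent\emph{Proof of Theorem \ref{shoot} (completed).}

\medskip
\noindent\emph{Step 1: For every $b$ there is $T$ with $Kf_b(T)>b$.}
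If not, $f_b'\ge0$ everywhere, so $f_b\ge0$. Then \eqref{K} gives $Kf_b(t)\ge\frac{t}{2m-1}$, which exceeds $b$ for large $t$, a contradiction.

\medskip
\noindent\emph{Step 2: $W$ is finite and continuous.}
Fix $b_0$ and take the corresponding $T$ from Step 1. By Lemma \ref{exist} there is $\ve>0$ such that $Kf_b(T)\ge b+\ve$ whenever $|b-b_0|\le\ve$. For these $b$, \eqref{ode} and \eqref{mono} give $f_b'\le bt^{m-2}$ on $[0,T]$ and $f_b'\le-\ve t^{m-2}$ on $[T,\infty)$. Therefore
\begin{equation}\label{decay}
f_b(t)\le C-\frac{\ve\,t^{m-1}}{m-1}\quad\text{for }t\ge0,\ |b-b_0|\le\ve,
\end{equation}
with $C$ independent of $b$ and $t$. The claim follows by dominated convergence.

\medskip
\noindent\emph{Step 3: Proof of \eqref{limits}.}
Since $Kf_b\ge0$ we have
$$f_b(t)\le\frac{b\,t^{m-1}}{m-1},$$
so $W(b)\to0$ as $b\to-\infty$, again by dominated convergence. Now let $b>1$ and $\delta:=\big(\frac{\log b}{b}\big)^{1/(m-1)}$, so that $e^{f_b}\le b^{1/(m-1)}$ on $[0,\delta]$. By Step 1 and \eqref{mono},
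$$b<\int_0^\infty e^{f_b}dt\le\delta\,b^{\frac1{m-1}}+\int_\delta^\infty\Big(\frac t\delta\Big)^{m-1}e^{f_b}dt\le(\log b)^{\frac1{m-1}}+\frac{b}{\log b}\,W(b).$$
Hence $W(b)\ge\log b-b^{-1}(\log b)^{\frac m{m-1}}\ge\log b-1$, because $y^p\le e^y$ for $y>0$ and $1\le p\le2$.
\hfill$\square$

\section{Proof of Theorem \ref{main}}\label{s3}

The link between \eqref{ode} and \eqref{eqm} is an elementary identity, for which we claim no novelty.

\begin{lemma}\label{fact}
Let $f\in C^\infty([0,\infty))$ and $t=|x|^2/4$, $x\in\R{2m}$. Then
$$\Delta^m\big[f(t)\big]=\frac{d^{2m-1}}{dt^{2m-1}}\big(t^mf'(t)\big).$$
\end{lemma}

\begin{proof}
We have $\Delta[f(t)]=tf''+mf'$. So both sides are linear differential operators in $t$ applied to $f$, and it is enough to compare them on the monomials $t^j$, $j\ge0$. Since $\Delta t^j=j(j+m-1)t^{j-1}$, both sides send $t^j$ to $j\prod_{i=1-m}^{m-1}(j+i)\,t^{j-m}$.
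\end{proof}

\noindent\emph{Proof of Theorem \ref{main} (completed).}
Multiplying \eqref{ode} by $t^m$ we get
$$t^mf_b'(t)=b\,t^{2m-2}-\int_0^t(t-s)^{2m-2}e^{f_b(s)}ds.$$
Differentiating $2m-1$ times turns the right-hand side into $-(2m-2)!\,e^{f_b}$. By Lemma \ref{fact}, the smooth radial function
$$u(x):=\frac1{2m}\Big(f_b\big(|x|^2/4\big)-\log\big(2m(2m-1)\big)\Big)$$
then satisfies $\Delta^mu=-(2m-1)!\,e^{2mu}$, and it is not spherical by \eqref{decay}. In polar coordinates
$$\int_{\R{2m}}e^{2mu}dx=\frac{2^{2m-1}\vol(S^{2m-1})}{2m(2m-1)}\,W(b).$$
By Theorem \ref{shoot} and the intermediate value theorem, this takes every value in $(0,\infty)$ as $b$ ranges over $\R{}$.
\hfill$\square$

\section{Proof of Theorem \ref{fam}}\label{s4}

Let $m=3$ and $a<0$, and set $\kappa=256^{-1/3}$, $\alpha=-3a/\kappa>0$, $\beta=3/(2\kappa^2)$. The proof of Lemma \ref{exist} applies equally to
\begin{equation}\label{ode2}
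f'(t)=-\alpha+t\big(\beta-Kf(t)\big),\qquad f(0)=0,
\end{equation}
and as above its solution satisfies $(t^3f')^{(5)}=-24e^f$. By Lemma \ref{fact} and a dilation, $\frac16f(\kappa|x|^2)$ solves $\Delta^3u=-e^{6u}$. It has the required derivatives at the origin, so it equals $u_a$. Thus $\int_{\R{6}}e^{6u_a}dx$ is a fixed multiple of $\int_0^\infty t^2e^fdt$.

Set $\delta:=\alpha/\beta$. On $[0,\delta]$ we have $f\le-\alpha t+\beta t^2/2\le-\alpha t/2$, whence
\begin{equation}\label{near}
\int_0^\delta e^fdt\le\frac2\alpha.
\end{equation}
By monotone convergence, $Kf(t)\to I:=\int_0^\infty e^fdt$ as $t\to\infty$. We claim that $I>\beta$ as soon as $\alpha>8/(3\beta)$. If $I<\beta$, then $f'\to\infty$ by \eqref{ode2}. If $I=\beta$, then \eqref{ode2} reads
$$f'(t)=-\alpha+\int_0^\infty t\Big[1-\Big(1-\frac st\Big)_+^4\Big]e^{f(s)}ds,$$
and Fatou's lemma together with \eqref{near} gives
$$\liminf_{t\to\infty}f'(t)\ge-\alpha+4\int_0^\infty se^{f(s)}ds\ge-\alpha+4\delta\Big(\beta-\frac2\alpha\Big)=3\alpha-\frac8\beta>0.$$
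In both cases $f\to\infty$, which contradicts $I\le\beta$. This proves the claim.

From $I>\beta$ and \eqref{ode2} we get $f'\le-\ve t$ for some $\ve>0$ and all large $t$, so the volume is finite. Using \eqref{near} once more,
$$\int_0^\infty t^2e^fdt\ge\delta^2\int_\delta^\infty e^fdt\ge\frac{\alpha^2}{\beta^2}\Big(\beta-\frac2\alpha\Big),$$
which tends to $\infty$ as $a\to-\infty$.
\hfill$\square$

\section{Remarks and open questions}

\paragraph{The opposite sign}
For even $m$, equation \eqref{eq} leads to \eqref{ode} with $+Kf$ in place of $-Kf$, and we lose the upper bound on $f$ on which everything above rests. So our argument does not reach Hyder's part of Theorem C. By Theorem A no argument can do so for $m=2$.

\paragraph{Growth of the volume}
For $m=3$ the constant in Section \ref{s3} equals $\frac{16}{15}\pi^3=\vol(S^6)$, so the metric with parameter $b>1$ has volume at least $(\log b-1)\vol(S^6)$. We have not studied the converse estimates. Is $W(b)=O(\log b)$ as $b\to\infty$? Is $W$ increasing, so that each volume is attained exactly once in this family?

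\end{document}
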